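\documentclass[a4paper,UKenglish,cleveref,numberwithinsect]{lipics-v2021}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\qin}{q_{\mathit{in}}}
\newcommand{\lin}{\ell_{\mathit{in}}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\mset}[1]{\langle #1\rangle}
\newcommand{\inc}[1]{#1{+}}
\newcommand{\dec}[1]{#1{-}}
\newcommand{\nbdec}[1]{\mathit{nb}(#1{-})}
\newcommand{\nop}{\mathit{nop}}
\newcommand{\Rep}{\mathtt{Rep}}
\newcommand{\Init}{\mathtt{Init}}
\newcommand{\Main}{\mathtt{Main}}
\newcommand{\Expspace}{\textsc{Expspace}}
\newcommand{\SCover}{\textsc{SCover}}
\newcommand{\CCover}{\textsc{CCover}}

\title{A Short Proof that Coverability with Non-Blocking Rendez-Vous is EXPSPACE-Complete}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Coverability with Non-Blocking Rendez-Vous}
\authorrunning{Claude}
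\Copyright{Claude}
\ccsdesc{Theory of computation~Concurrency}
\keywords{Parameterised verification, Coverability, Counter machines}
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
We study networks made of arbitrarily many copies of one finite-state process. A message is delivered to one process if some process is ready for it, and is lost otherwise. Guillou, Sangnier and Sznajder proved that state coverability and configuration coverability are EXPSPACE-complete for these networks. We give a short proof of their theorem. The lower bound rests on one recursively defined procedure, which performs a given action exactly $2^{2^n}$ times and clears its own working counters before using them. It assumes no result on Petri nets. The upper bound is Rackoff's induction, carried out directly on the configurations of the network.
\end{abstract}

\section{Introduction}

\noindent\emph{Parameterised networks.}
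Many concurrent programs are meant to work for any number of participants. To show that such a program is safe, one must exclude a bad situation in networks of every size. When the bad situation is that enough processes occupy certain states, this is the coverability problem. Its complexity depends on how the processes communicate. For identical finite-state processes that synchronise by pairwise rendez-vous, German and Sistla solved it in polynomial time~\cite{GS92}.

\smallskip
\noindent\emph{Non-blocking rendez-vous.}
A Java thread that calls \texttt{notify} goes on even if no thread is waiting. Delzanno, Raskin and Van Begin modelled this by a rendez-vous whose sender moves alone when there is no receiver~\cite{DRV02}. Guillou, Sangnier and Sznajder showed that this change makes coverability \Expspace-complete~\cite{GSS23}, and this is the theorem we reprove. Their other results, on synchronisation and on wait-only protocols (see also~\cite{GSS24}), are independent of it and are not treated here.

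\smallskip
\noindent\emph{The known proof.}
The main obstacle is in the lower bound. A network can let a single leader simulate a counter machine, but a new leader may take over at any time. The simulation then restarts with the old counter values. The proof in~\cite{GSS23} starts from Lipton's hardness theorem for Petri nets~\cite{Lip76,Esp98} and erases these values with three families of submachines, which use six counters per level. Two families are imported from Lipton's construction together with their specifications. The third is new, and a further induction shows that alternating the submachines establishes all their preconditions. The resulting machine is then simulated by a protocol with acknowledgements, whose exchanges can be interrupted by a change of leader. The upper bound passes through two intermediate models before adapting Rackoff's argument~\cite{Rac78}.

\smallskip
\noindent\emph{Our contributions.}
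We simplify each of these three parts.
\begin{itemize}
\item One family of procedures, with two working counters per level, does all the erasing, initialising and zero-testing (\cref{sec:machines}). Its only precondition is an upper bound on the counters. This bound holds at every step, so restarts need no separate analysis. The reduction starts from ordinary bounded counter machines and does not use Lipton's theorem.
\item The upper bound needs no intermediate model, and gives an explicit number of processes that suffices for coverability (\cref{sec:upper}).
\item One step of the machine is one step of the protocol (\cref{sec:lower}). Acknowledgements disappear because, for a blocking decrement, the leader is the \emph{receiver}.
\end{itemize}
From~\cite{GSS23} we keep the replacement of leaders, the machines with restore, the idea of erasing a counter by non-blocking decrements, and the monotonicity of the semantics. Complementary counters and squaring by nested loops are due to Lipton. Our loop, which fills a counter, transfers it and drains the result, is close to the variant of Mayr and Meyer~\cite{MM82}. Presentations of Lipton's construction by subroutines and by recursive procedures appear in~\cite{Esp98,BMTZ20}. What we add is to make the repeated action an arbitrary parameter, so that the erasing takes place inside the recursion itself. The only results we use without proof are the classical \cref{thm:bounded} and Savitch's theorem.

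\section{Networks with Non-Blocking Rendez-Vous}

A multiset over a finite set $Q$ is a map $C:Q\to\nat$, and its size is $\|C\|=\sum_{q}C(q)$. Multisets are added, subtracted and compared pointwise. We write $\mset{q}$ and $\mset{q,p}$ for the multisets with the listed elements, where $q=p$ is allowed.

\subsection{Protocols}

\begin{definition}
A \emph{protocol} $\PP=(Q,\Sigma,\qin,q_f,T)$ consists of finite sets $Q$ of states and $\Sigma$ of messages, two states $\qin,q_f\in Q$, and a set $T$ of transitions $(q,\alpha,q')$. Here $q,q'\in Q$, and $\alpha$ is $\tau$, $!m$ or $?m$ for some $m\in\Sigma$.
\end{definition}

A \emph{configuration} is a non-empty multiset over $Q$, which counts the processes in each state. It is \emph{initial} if all processes are in $\qin$. There are three kinds of steps $C\to C'$.
\begin{enumerate}
\item \textbf{Internal:} $(q,\tau,q')\in T$, $C\geq\mset{q}$ and $C'=C-\mset{q}+\mset{q'}$.
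\item \textbf{Rendez-vous:} $(q,!m,q'),(p,?m,p')\in T$, $C\geq\mset{q,p}$ and $C'=C-\mset{q,p}+\mset{q',p'}$.
\item \textbf{Non-blocking request:} $(q,!m,q')\in T$, $C\geq\mset{q}$, $(C-\mset{q})(p)=0$ for every $(p,?m,p')\in T$, and $C'=C-\mset{q}+\mset{q'}$.
\end{enumerate}

\begin{example}\label{ex:leader}
Take the two transitions $(\qin,!L,\ell)$ and $(\ell,?L,q_\bot)$. Three processes behave as follows:
$\mset{\qin,\qin,\qin}\to\mset{\ell,\qin,\qin}\to\mset{q_\bot,\ell,\qin}\to\mset{q_\bot,q_\bot,\ell}$.
A process in $\ell$ cannot ignore $L$, so $\ell$ never holds two processes.
\end{example}

\subsection{Coverability Problems}

We say that $C$ \emph{covers $F$ in $k$ steps} if $C\to^k C'$ for some $C'\geq F$, and that $C$ \emph{covers} $F$ if this holds for some $k$.
\begin{center}
\begin{tabular}{lll}
\toprule
Problem & Input & Question\\
\midrule
\SCover & $\PP$ & Does some initial configuration cover $\mset{q_f}$?\\
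\CCover & $\PP$, a configuration $F$ & Does some initial configuration cover $F$?\\
\bottomrule
\end{tabular}
\end{center}
The entries of $F$ may be written in unary or in binary. The first problem is a special case of the second, so we need a lower bound for \SCover{} and an upper bound for \CCover.

\section{Coverability for Counter Machines with Restore}\label{sec:machines}

Counters take values in $\nat$. The action $\inc{x}$ adds one to $x$. The action $\dec{x}$ subtracts one, and is enabled only if $x>0$. The \emph{non-blocking decrement} $\nbdec{x}$ is always enabled and replaces $x$ by $\max(0,x-1)$. The \emph{zero test} $x=0$ is enabled only if $x$ is zero, and $\nop$ is always enabled; these two actions change nothing.

\begin{definition}
A \emph{machine} $M=(\Loc,X,\Delta,\lin)$ has finite sets $\Loc$ of locations and $X$ of counters, an initial location $\lin$, and a set $\Delta$ of transitions $(\ell,a,\ell')$ labelled by actions. It is a \emph{counter machine} (CM) if it has no non-blocking decrement. It is a \emph{non-blocking counter machine with restore} (NB-R-CM) if it has no zero test and contains the \emph{restore} transition $(\ell,\nop,\lin)$ for every $\ell\in\Loc$.
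\end{definition}

A configuration of a machine is a pair $(\ell,v)\in\Loc\times\nat^X$, and executions start from $(\lin,\mathbf{0})$. We reduce from the following problem.

\begin{theorem}[\cite{FMR68}, see also \cite{Esp98}]\label{thm:bounded}
Given a CM $M$, a location $\ell_f$ and a number $n$ in unary, it is \Expspace-hard to decide whether some execution of $M$ reaches $\ell_f$ while keeping all counters at most $2^{2^n}$.
\end{theorem}

This is the textbook simulation of a Turing machine. Two counters hold the two halves of the tape as numbers in a fixed base, and a third serves to multiply and divide by the base. A tape of $2^p$ cells gives values at most $2^{2^{p+O(1)}}$.

Fix such an instance, with $M=(\Loc,X,\Delta,\lin)$. Let $N_i=2^{2^i}$, so that $N_0=2$ and $N_{i+1}=N_i^2$.

\smallskip
\noindent\emph{Programs.}
We describe our NB-R-CM as a \emph{program}, that is, a finite set of procedures over shared counters, one of which is named $\Main$. A \emph{procedure} is a finite graph with an entry and an exit. Each edge carries either an action other than a zero test, or a call to a procedure. To cross a call edge, one executes the called procedure from its entry to its exit. The call graph must be acyclic, and $\Main$ is never called. We write procedures as regular expressions, using ``;'' for sequence and a star for a loop taken any number of times.

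A \emph{run} of a procedure starts at its entry and may stop anywhere, even inside nested calls. It is \emph{complete} if it stops at the exit. A program \emph{succeeds} if there is a sequence of runs of $\Main$ such that the first starts from $\mathbf{0}$, each later one starts from the valuation left by the previous one, and the last is complete.

\begin{lemma}\label{lem:calls}
From a program, one can compute in polynomial time an NB-R-CM and a location which is reachable if and only if the program succeeds.
\end{lemma}

It suffices to store return addresses in counters with values $0$ and $1$. The routine details are in Appendix~\ref{app:machines}.

\smallskip
\noindent\emph{Counters.}
The counters of our program come in pairs $(z,\bar z)$. There is one pair $(y_i,\bar y_i)$ of \emph{level} $i$ for each $0\leq i<n$, and one pair $(x,\bar x)$ of level $n$ for each $x\in X$. The level of an action is that of its counter. A valuation $v$ is \emph{$i$-safe} if
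\[
v(z)+v(\bar z)\leq N_j\quad\text{for every pair $(z,\bar z)$ of level $j<i$},
\]
and it is \emph{safe} if it is $(n+1)$-safe. The \emph{$i$-trace} of a run is the sequence of its actions of level at least $i$, including those inside calls. It determines how the counters of level at least $i$ evolve.

\smallskip
\noindent\emph{Procedure $\Rep_i(a)$.}
For $0\leq i\leq n$ and each increment, decrement or non-blocking decrement $a$ of level at least $i$, we define a procedure $\Rep_i(a)$ that performs $a$ exactly $N_i$ times:
\begin{align*}
\Rep_0(a)&\;=\;a\,;\ a\\
\Rep_{i+1}(a)&\;=\;\Init_i(y_i)\,;\ \big(\dec{\bar y_i}\,;\ \inc{y_i}\,;\ \Rep_i(a)\big)^*\,;\ \Rep_i(\dec{y_i}).
\end{align*}
Here, for a pair $(z,\bar z)$ of level $i$, we use the abbreviation
\[
\Init_i(z)\;=\;\Rep_i(\nbdec{z})\,;\ \Rep_i(\nbdec{\bar z})\,;\ \Rep_i(\inc{\bar z}).
\]
The intended $i$-trace of $\Init_i(z)$ is the word $u_z=\nbdec{z}^{N_i}\,\nbdec{\bar z}^{N_i}\,(\inc{\bar z})^{N_i}$. Its first two blocks empty any counters of value at most $N_i$, which gives the following fact.
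\begin{quote}
$(\ast)$\quad If $z+\bar z\leq N_i$, then $u_z$ can be executed, keeps $z+\bar z\leq N_i$ throughout, and ends with $(z,\bar z)=(0,N_i)$.
\end{quote}

\begin{lemma}\label{lem:rep}
Let $v$ be an $i$-safe valuation.
\begin{enumerate}
\item Every run of $\Rep_i(a)$ from $v$ visits only $i$-safe valuations. Its $i$-trace is a prefix of $a^{N_i}$, and equals $a^{N_i}$ if the run is complete.
\item If the word $a^{N_i}$ can be executed from $v$, then $\Rep_i(a)$ has a complete run from $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $i$, for all $a$ and $v$ at once. The case $i=0$ is immediate. Let $v$ be $(i+1)$-safe, let $a$ have level at least $i+1$, and write $y=y_i$ and $N=N_i$.

Consider a run of $\Rep_{i+1}(a)$ from $v$. Outside its calls it changes only $y$ and $\bar y$, which does not affect $i$-safety. We can therefore apply item~1 to its calls one after the other. Hence the run visits only $i$-safe valuations, and for some $k$ its $i$-trace is a prefix of
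\[
w_k\;=\;u_y\ \big(\dec{\bar y}\ \ \inc{y}\ \ a^N\big)^k\ (\dec{y})^N,
\]
with equality if the run is complete.

By $(\ast)$, the factor $u_y$ keeps $y+\bar y\leq N$ and leads to $(y,\bar y)=(0,N)$. The action $a$ does not touch this pair, so $j$ rounds of the loop lead to $(j,N-j)$. Each round decrements before it increments. Thus $y+\bar y\leq N$ holds at every step, and all valuations are $(i+1)$-safe. At most $N$ rounds can be started, so $a$ occurs at most $N^2=N_{i+1}$ times. The last factor can be executed in full only if $k\geq N$. A complete run therefore has $k=N$ and performs $a$ exactly $N_{i+1}$ times. This proves item~1.

If $a^{N^2}$ can be executed from $v$, the same computation shows that $w_N$ can be executed from $v$. Follow $w_N$, taking the loop $N$ times. Each call is entered with an $i$-safe valuation from which its block of $w_N$ can be executed, so the induction hypothesis lets us complete it. This proves item~2.
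\end{proof}

\noindent\emph{Procedure $\Main$.}
This procedure performs $\Init_n(x)$ for each $x\in X$ in turn, and then enters a copy of the graph of $M$ at $\lin$. Its exit is $\ell_f$. In the copy, transitions labelled $\nop$ are kept and the others are replaced by paths:
\[
\inc{x}\ \mapsto\ \dec{\bar x}\,;\,\inc{x}
\qquad\quad
\dec{x}\ \mapsto\ \dec{x}\,;\,\inc{\bar x}
\qquad\quad
x=0\ \mapsto\ \Rep_n(\dec{\bar x})\,;\,\Rep_n(\inc{\bar x}).
\]

\begin{lemma}\label{lem:main}
Let $v$ be safe. Every run of $\Main$ from $v$ visits only safe valuations. Moreover, $\Main$ has a complete run from $v$ if and only if $(M,\ell_f,n)$ is a positive instance.
\end{lemma}

\begin{proof}
By \cref{lem:rep}, all valuations are $n$-safe, and on the counters of level $n$ each call $\Rep_n(a)$ behaves exactly as the word $a^{N_n}$. By $(\ast)$, the first phase can be completed, preserves safety, and sets every pair $(x,\bar x)$ to $(0,N_n)$.

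Suppose one of the three paths is entered with $x+\bar x=N_n$. It performs some decrements and then equally many increments. So it keeps $x+\bar x\leq N_n$, and equality holds again at its end. The first path can be completed exactly when $x<N_n$, and it increments $x$. The second can be completed exactly when $x>0$, and it decrements $x$. The third can be completed exactly when $\bar x=N_n$, that is $x=0$, and it leaves the pair unchanged. The completed paths are thus precisely the steps of $M$ that respect the bound $N_n$.
\end{proof}

The valuation $\mathbf{0}$ is safe. By \cref{lem:main}, in a sequence of runs of $\Main$ starting from $\mathbf{0}$, every run starts from a safe valuation. By the same lemma, the program succeeds if and only if $(M,\ell_f,n)$ is a positive instance. The procedure $\Main$ has size linear in that of $M$, and there are at most $6(n+1)(n+|X|)$ other procedures, each of constant size. With \cref{thm:bounded} and \cref{lem:calls}, this gives the result of this section.

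\begin{theorem}\label{thm:restore}
Deciding whether a given location of an NB-R-CM is reachable is \Expspace-hard.
\end{theorem}

\section{Coverability for Protocols}

We first bound the number of processes needed to cover a configuration. We then transfer \cref{thm:restore} to protocols.

\subsection{Bounding the Number of Processes}\label{sec:upper}

Fix a protocol $\PP$ and a configuration $F$. Let $s=\|F\|+2\geq3$ and $h_i=s^{(i+1)!}$, so that $h_0=s$ and $h_{i+1}=h_i^{\,i+2}$.

An \emph{extended configuration} is a map $C:Q\to\nat\cup\{\omega\}$, where $\omega$ exceeds every integer and $\omega\pm1=\omega$. Steps and covering are defined as before. A step does not change which entries are finite. We write $C[q\mapsto c]$ for $C$ with its entry at $q$ replaced by $c$.

The next lemma says that extra processes do no harm, and that a large entry is as good as $\omega$ for a short execution. It is checked from the definition of a step in Appendix~\ref{app:protocols}.

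\begin{lemma}\label{lem:mono}
Suppose that an extended configuration $C$ covers $F$ in $k$ steps. Then so do
\begin{enumerate}
\item every $D\geq C$, and
\item $C[q\mapsto c]$, whenever $C(q)=\omega$ and $c\geq 2k+s$.
\end{enumerate}
\end{lemma}

We can now run the induction of Rackoff~\cite{Rac78}.

\begin{lemma}\label{lem:short}
If an extended configuration with exactly $i$ finite entries covers $F$, then it does so in $k$ steps for some $k$ with $2k+s\leq h_i$.
\end{lemma}

\begin{proof}
For $i=0$, take $k=0$. Let $C_0$ have $i+1$ finite entries, let $C_0\to\dots\to C_k\geq F$ be a shortest covering execution, and put $h=h_i$. Call $C_j$ \emph{small} if all its finite entries are below $h$. The $C_j$ are pairwise distinct, so at most $h^{i+1}$ of them are small. If all are small, then $k<h^{i+1}$.

Otherwise, let $C_j$ be the first that is not small. Then $j\leq h^{i+1}$, and $h\leq C_j(q)<\omega$ for some $q$. By \cref{lem:mono}(1), $C_j[q\mapsto\omega]$ covers $F$. By the induction hypothesis, it does so in $k'$ steps with $2k'+s\leq h$. By \cref{lem:mono}(2), $C_j$ also covers $F$ in $k'$ steps. Hence $k\leq h^{i+1}+k'$.

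Since $h\geq s\geq3$, in both cases $2k+s\leq 2h^{i+1}+h\leq h^{i+2}=h_{i+1}$.
\end{proof}

Suppose that some initial configuration covers $F$. By \cref{lem:mono}(1), so does the extended configuration with $\omega$ at $\qin$ and $0$ elsewhere, which has $|Q|-1$ finite entries. By \cref{lem:short} and \cref{lem:mono}(2), the initial configuration with
\[
h_{|Q|-1}=(\|F\|+2)^{|Q|!}
\]
processes then covers $F$. A non-deterministic algorithm can therefore guess an execution from this one configuration, step by step. It stores $|Q|$ numbers of $O(|Q|!\log s)$ bits each. Savitch's theorem $\textsc{NExpspace}=\Expspace$~\cite{Sav70} yields the upper bound.

\begin{theorem}\label{thm:upper}
\CCover{} belongs to \Expspace.
\end{theorem}

\subsection{From Machines with Restore to Protocols}\label{sec:lower}

Let $K=(\Loc,X,\Delta,\lin)$ be an NB-R-CM and let $\ell_f\in\Loc$. We build a protocol $\PP$ with states $\Loc\uplus X\uplus\{\qin,q_\bot\}$ and final state $\ell_f$. A process in $\Loc$ is called a \emph{leader}, and each process in the state $x$ stands for one unit of the counter $x$. As in \cref{ex:leader}, $\PP$ has the transitions $(\qin,!L,\lin)$ and $(\ell,?L,q_\bot)$ for all $\ell\in\Loc$. Its other transitions are given by the following table.
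\begin{center}
\begin{tabular}{lll}
\toprule
Transition of $K$ & Transition of the leader & Transition of its partner\\
\midrule
$(\ell,\nop,\ell')$ & $(\ell,\tau,\ell')$ & none\\
$(\ell,\inc{x},\ell')$ & $(\ell,!\mathrm{inc}_x,\ell')$ & $(\qin,?\mathrm{inc}_x,x)$\\
$(\ell,\nbdec{x},\ell')$ & $(\ell,!\mathrm{nb}_x,\ell')$ & $(x,?\mathrm{nb}_x,q_\bot)$\\
$(\ell,\dec{x},\ell')$ & $(\ell,?\mathrm{dec}_x,\ell')$ & $(x,!\mathrm{dec}_x,q_\bot)$\\
\bottomrule
\end{tabular}
\end{center}
A reception cannot happen without a sender, so the last line makes the decrement blocking. An unanswered $\mathrm{inc}_x$ or $\mathrm{dec}_x$ loses a unit of $x$, but such losses never help to reach $\ell_f$.

\begin{lemma}\label{lem:protocol}
The location $\ell_f$ is reachable in $K$ if and only if some initial configuration of $\PP$ covers $\mset{\ell_f}$.
\end{lemma}

\begin{proof}
Suppose that $K$ reaches $\ell_f$ in $k$ steps. Start with $k+1$ processes and let one of them send $L$. Then perform each step of $K$ by its line of the table. Each step takes at most one process from $\qin$, so every increment finds a partner. A request $\mathrm{nb}_x$ is answered exactly when the state $x$ is occupied. The number of processes in $x$ thus always equals the value of $x$, and the leader reaches $\ell_f$.

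Conversely, we show that every configuration $C$ reached from an initial one in at least one step has the following property:
\begin{quote}
$C$ has exactly one leader, say in $\ell$, and $K$ can reach a configuration $(\ell,v)$ with $v(x)\geq C(x)$ for all $x\in X$.
\end{quote}
The first step must be an unanswered request $L$, and it is matched by $(\lin,\mathbf{0})$. Each later step is of one of the following kinds.
\begin{itemize}
\item A process sends $L$. The leader is the only possible receiver, so it moves to $q_\bot$ and the sender becomes the leader in $\lin$. The machine takes a restore transition.
\item The leader performs $\tau$, $!\mathrm{inc}_x$ or $!\mathrm{nb}_x$. The machine takes the corresponding transition, which is always enabled. For $\mathrm{inc}_x$, the value $v(x)$ grows by one and $C(x)$ by at most one. For $\mathrm{nb}_x$, both are changed by the monotone map $t\mapsto\max(0,t-1)$.
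\item A process in $x$ sends $\mathrm{dec}_x$, so $v(x)\geq C(x)\geq1$ and $C(x)$ drops by one. If the leader answers, the machine takes the corresponding decrement. Otherwise the machine does not move.
\end{itemize}
The property is preserved in each case. In particular, $C(\ell_f)>0$ implies that $K$ reaches $\ell_f$.
\end{proof}

The protocol is computed in polynomial time, so \SCover{} is \Expspace-hard by \cref{thm:restore}. Together with \cref{thm:upper}, this proves the theorem of Guillou, Sangnier and Sznajder.

\begin{theorem}
For protocols with non-blocking rendez-vous, both \SCover{} and \CCover{} are \Expspace-complete.
\end{theorem}

\section{Conclusion}

We have reproved the \Expspace-completeness of coverability for non-blocking rendez-vous without assuming any result on Petri nets. The lower bound is short because the counting procedure needs only bounded counters and keeps them bounded at every step, so it may be interrupted anywhere. The upper bound shows that $(\|F\|+2)^{|Q|!}$ processes suffice to cover any coverable configuration $F$. We have not tried to optimise this number.

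\appendix

\section{Proofs of \cref{sec:machines}}\label{app:machines}

\begin{proof}[Proof of \cref{lem:calls}]
Take the disjoint union of the graphs of the procedures. The initial location is the entry of $\Main$, and the target is its exit. Add a fresh counter $r_e$ for each call edge $e$. Suppose that $e$ goes from $\ell$ to $\ell'$ and calls $P$, and let $e_1,\dots,e_t$ be all the edges that call $P$, including $e$. Replace $e$ by
\begin{itemize}
\item a path from $\ell$ to the entry of $P$, through fresh locations, labelled $\nbdec{r_{e_1}};\dots;\nbdec{r_{e_t}};\inc{r_e}$;
\item a return edge from the exit of $P$ to $\ell'$, labelled $\dec{r_e}$.
\end{itemize}
Finally, add all restore transitions. This takes polynomial time.

No counter $r_e$ ever exceeds $1$, with or without restores, because its only increment comes after a non-blocking decrement of $r_e$ on the same path. So when $P$ is entered through $e$, we have $r_e=1$ and $r_{e_j}=0$ for all $e_j\neq e$. The call graph is acyclic, so these counters are not touched again before this call returns or a restore occurs. At the exit of $P$, the return edge of $e$ is therefore enabled and the other return edges are not.

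Calls and returns are thus implemented exactly. Up to the added steps, the parts of an execution between restores are the runs of $\Main$, and a restore leaves all counters unchanged.
\end{proof}

\section{Proofs of \cref{sec:upper}}\label{app:protocols}

\begin{proof}[Proof of \cref{lem:mono}]
(1) It suffices to show that if $C\to C'$ and $D\geq C$, then $D\to D'$ for some $D'\geq C'$. The same step can be taken from $D$, unless it is a non-blocking request $(q,!m,q')$ and $(D-\mset{q})(p)>0$ for some $(p,?m,p')\in T$. In that case $(C-\mset{q})(p)=0$, so $D-\mset{q,p}\geq C-\mset{q}$. The rendez-vous between these two transitions then leads from $D$ to some $D'\geq C-\mset{q}+\mset{q'}=C'$.

(2) Replay the same $k$ steps from $C[q\mapsto c]$. Whether a step is enabled depends only on whether each entry is $0$, $1$ or at least $2$. A step removes at most two processes from $q$, so this entry stays at least $c-2k\geq s\geq\max(2,F(q))$. The other entries evolve as before. Hence every step remains enabled, and the last configuration is at least $F$.
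\end{proof}

\end{document}
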